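# Sharp Minimax Rates for $K$-Step Active Subsampling in the Estimation of High-Dimensional Individualized Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** When outcomes are costly to ascertain, only $N$ of the $n$ records in a database can be labeled, and the labels must often be ordered in a small number $K$ of steps. We study how accurately an $s$-sparse threshold parameter $\theta\in\mathbb R^d$ can be estimated under these constraints. Let $\beta$ be the smoothness of the conditional density of the thresholded variable, $m=s\log(ed/s)$ and $\alpha=(\beta\vee1)/(2\beta+1)$. For every $\beta>0$ and every $K$, we construct a $K$-step procedure whose $\ell_2$ error is of order
$$
(m/N)^{\alpha+\alpha^2+\cdots+\alpha^K}\ \vee\ (m/N)^{1/\{2(\beta\wedge1)\}}\ \vee\ (m/n)^{\alpha}.
$$
This removes the logarithmic losses in the bounds of Duan, Fu and Ning (2024), and it needs neither sub-Gaussian covariates nor restricted strong convexity. We prove a matching lower bound for all $K$-step procedures when $s\ge 2K+2$ and $m\gtrsim K\log n$. This proviso cannot be dropped in general, but it is not needed once $K$ is large enough for the first term to be negligible. It follows that the phase transition at $\beta=(1+\sqrt3)/2$ holds for every procedure, and that it is the first of infinitely many. Under a slope condition on the population risk, the same rate is attained in $O(nd)$ operations.

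## 1 Introduction

Clinicians often need to know how much a continuous score must change before a patient feels better. This cut-off is called the minimum clinically important difference (Jaeschke et al., 1989), and it is natural to let it depend on the patient's profile (Hedayat et al., 2015). The same statistical problem underlies maximum score estimation (Manski, 1975).

Let $X$ be the score, $Y\in\{-1,1\}$ the outcome and $Z\in\mathbb R^d$ the covariates. Given known weights $\gamma(\pm1)>0$, the best linear threshold is $\theta^{*T}Z$, where
$$
\theta^*=\arg\min_\theta R(\theta),\qquad R(\theta)=\mathbb E\big[\gamma(Y)\,\mathbb 1\{Y(X-\theta^TZ)<0\}\big].
$$
No model for $Y$ is assumed. Suppose that $\theta^*$ is $s$-sparse and that the density of $X$ given $(Y,Z)$ has smoothness $\beta\ge1$. With $N$ i.i.d. labeled observations, the optimal rate is then $(s\log d/N)^{\beta/(2\beta+1)}$ up to a logarithmic factor (Feng et al., 2022).

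In electronic health records, $(X,Z)$ is available for a large pool of $n$ patients, while each $Y$ requires a chart review. Duan, Fu and Ning (2024), hereafter DFN, showed that selecting the $N$ charts in $K$ adaptive steps improves the rate. They obtain $(s\log d/N)^{1/2}$ in two steps when $\beta>(1+\sqrt3)/2$, and in finitely many steps when $\beta>1$. For $\beta\le1$ they take $K\asymp\log\log N$ and obtain
$$
\Big(\log\frac{N}{Ks\log d}\Big)^{1/(4\beta)}\Big(\frac{Ks\log d}{N}\Big)^{1/(2\beta)}.\tag{1}
$$
Their lower bound is $(s\log(d/s)/N)^{1/\{2(\beta\wedge1)\}}$, which does not involve $K$. This leaves two questions. Are the logarithmic factors necessary? Does the phase transition belong to the problem, or only to their algorithm?

We answer both. Throughout the paper, put
$$
m=s\log\frac{ed}{s},\quad \nu=\beta\wedge1,\quad \bar\beta=\beta\vee1,\quad \alpha=\frac{\bar\beta}{2\beta+1},\quad \kappa_k=\sum_{j=1}^k\alpha^j,
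$$
and
$$
\psi_K(N,n)=\Big(\frac mN\Big)^{\kappa_K}\vee\Big(\frac mN\Big)^{1/(2\nu)}\vee\Big(\frac mn\Big)^{\alpha}.\tag{2}
$$
The three terms are the prices of having few steps, few labels and few records.

Theorem 1 gives a $K$-step procedure with error $O(\psi_K)$ for all $\beta,K,N,n,s,d$, with a constant that does not depend on $K$. In particular, (1) improves to $(m/N)^{1/(2\beta)}$. Theorem 2 shows that no procedure can improve the last two terms of (2). It shows the same for the first term if $s\ge2K+2$ and $m\gtrsim K\log n$, or if $m$ is bounded.

Some such condition is necessary, because for $s=1$ the exact rate is different (Proposition 4). In the remaining cases our bounds differ by a factor of at most order $m^{\kappa_K}$, and we do not close that gap.

### 1.1 Related Work

The closest work is DFN. The exponents $\kappa_k$ already occur, with logarithmic factors, in their upper bounds for intermediate iterates. We use the same smoothed loss, which goes back to Horowitz (1992) and Feng et al. (2022).

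Multistage designs in fixed dimension were studied by Tang et al. (2011), Belitser et al. (2012) and Mallik et al. (2020). Tang et al. (2013) observed that a fixed number of isotonic regression stages cannot reach the parametric rate. These papers analyze particular procedures. Yu et al. (2025) treat fully sequential scalar root finding and adapt to the local exponent, up to logarithmic factors.

In active learning under Tsybakov-type noise, Castro and Nowak (2008), Balcan et al. (2007) and Wang and Singh (2016) obtain rates that correspond to the middle term of (2), up to logarithmic factors. Zhang and Li (2021) give efficient algorithms. The halfspace results assume a linear Bayes rule and do not limit the number of steps. Yang and Carbonell (2013) and Gentile et al. (2024) study label complexity with batches. We know of no earlier lower bound that matches the first term of (2).

Several of our tools are borrowed. Localization in shrinking balls comes from margin-based active learning. Inverse probability weighting is used as in Beygelzimer et al. (2009), and the median of means is due to Nemirovsky and Yudin (1983). Section 4 uses hard thresholding at an enlarged sparsity level (Jain et al., 2014) with robust gradient estimates; see Zhou et al. (2026) for a related method in regression. The lower bound uses local perturbations as in Castro and Nowak (2008), and nested hypotheses as in batched optimization (Duchi et al., 2018). Its new ingredients are the multiscale family of Lemma A.3 and the incidence bound of Lemma A.4.

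### 1.2 Organization of the paper

Section 2 describes the procedure. Section 3 states the upper and lower bounds, and Section 4 gives the fast implementation. All proofs are in the Appendix.

### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean norm and $\|v\|_0$ for the number of nonzero entries of $v$. The vector $v_T$ agrees with $v$ on the index set $T$ and vanishes elsewhere. Let $\Theta=\{\theta:\|\theta\|_0\le s,\ \|\theta\|\le1\}$. Floors and ceilings have their usual meaning. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $\beta$, the kernel, and the constants $L,\rho$ of Section 3.1. We often use
$$
1/\alpha=1/\bar\beta+2\nu,\qquad \kappa_k/\alpha=1+\kappa_{k-1},\qquad \kappa_0=0 .
$$

## 2 Proposed Method

### 2.1 Background and Heuristics for Subsampling

Fix a continuous even kernel $\mathcal K$ supported on $[-1,1]$, with $\int\mathcal K=1$ and $\int x^j\mathcal K(x)\,dx=0$ for integers $1\le j<\beta$. Define
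$$
L_\delta(u)=\int_{u/\delta}^\infty\mathcal K(x)\,dx,\qquad R_\delta(\theta)=\mathbb E\big[\gamma(Y)L_\delta\{Y(X-\theta^TZ)\}\big].
$$
DFN label only the records inside a band around the current threshold $\tilde\theta^TZ$. The band must cover the tail of $(\tilde\theta-\theta^*)^TZ$, which costs a logarithmic factor. We give every record a positive probability of being labeled:
$$
R_i\sim\mathrm{Bernoulli}(Q_i),\qquad Q_i=\big\{1+(X_i-\tilde\theta^TZ_i)^2/b^2\big\}^{-1}.\tag{3}
$$
We call $\tilde\theta$ the center and $b$ the width. The weighted loss
$$
\ell_i(\theta)=\frac{R_i}{Q_i}\,\gamma(Y_i)L_\delta\{Y_i(X_i-\theta^TZ_i)\}
$$
is unbiased for $R_\delta(\theta)$, and only a fraction $O(b)$ of the records is labeled. A width of order $\delta\vee\|\tilde\theta-\theta^*\|$ turns out to control the variance.

The weights are unbounded, so we replace averages by the *median of means*. That is, we split $BM$ observations into $B$ blocks of size $M$ and take a median of the block averages. We also give most of the budget to the last few steps, which removes the factor $K$ in (1).

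### 2.2 Active Subsampling Algorithm

The building block reduces an error bound $r$ to $qr$, where $q=1/2$. Below, $\epsilon\in(0,1)$ is a small constant.

**Algorithm 1 (Refine).** *Input:* $\theta_0\in\Theta$, radius $r\le1$, confidence index $\omega\ge1$, center $\tilde\theta$, width $b$.

1. Put $\delta=\epsilon r^{1/\bar\beta}$, $M=\lceil\epsilon^{-3}r^{-1/\alpha}\rceil$ and $B=\lceil\omega m\{2+\log(3/\epsilon)\}\rceil$. Take $BM$ unused records and request labels according to (3).
2. For each index set $T$ of size $s$, take a maximal $\epsilon r$-separated subset of $\{\theta\in\Theta:\theta=\theta_T,\ \|\theta-\theta_0\|\le r\}$. Let $\mathcal N$ be the union of these sets.
3. Return a $\theta\in\mathcal N$ that minimizes the median of means of $\ell_i(\theta)-\ell_i(\theta_0)$.

Line 1 does not involve $\theta_0$. The labels for many consecutive refinements can therefore be requested in a single step.

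Fix $\tau\ge1$ and a large constant $A$. Put $\Delta=\tau m/N$ and $\psi=\psi_K(N/\tau,n/\tau)$. If $\psi\ge1$, we return $0$. Otherwise define
$$
\bar r_0=1,\qquad \bar r_k=\max\big\{A^{K-k+1/(1-\alpha)}\Delta^{\kappa_k},\ A\psi\big\},\qquad J_k=\min\{j\ge0:q^j\le\bar r_k\}.
$$
Then $0=J_0\le J_1\le\cdots\le J_K$. Call step $k$ *nonempty* if $J_k>J_{k-1}$, and let $i_k$ be the number of nonempty steps after step $k$.

**Algorithm 2 ($K$-step active subsampling).** Set $\theta^{(0)}=0$. For $k=1,\dots,K$, do the following.

1. For each $J_{k-1}\le j<J_k$, give refinement $j$ the radius $q^j$, the center $\theta^{(J_{k-1})}$, and
$$
b_j=q^{J_{k-1}}\vee q^{j/\bar\beta},\qquad \omega_j=\tau(1+J_k-j+i_k).
$$
2. Request the labels for all these refinements at once, on disjoint sets of records.
3. For $j=J_{k-1},\dots,J_k-1$, let $\theta^{(j+1)}$ be the output of refinement $j$ with input $\theta^{(j)}$.

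Return $\hat\theta_K=\theta^{(J_K)}$.

## 3 Theoretical Results

### 3.1 Assumptions

Fix constants $L,\rho>0$ with $\gamma(\pm1)\le L$.

**Assumption 1.** The vector $\theta^*$ minimizes $R$ over $\mathbb R^d$ and belongs to $\Theta$.

**Assumption 2.** $\mathbb E(v^TZ)^4\le L\|v\|^4$ whenever $\|v\|_0\le2s$.

Any constant bound on $\|\theta^*\|$ reduces to Assumption 1 by rescaling $Z$. Assumption 2 replaces the sub-Gaussian and coordinatewise boundedness conditions of DFN.

**Assumption 3.** The density of $X$ given $(Y,Z)$ satisfies $f(x\mid y,z)\le L$. For each $(y,z)$ there is a polynomial $p_{y,z}$ of degree less than $\beta$ such that
$$
|f(\theta^{*T}z+t\mid y,z)-p_{y,z}(t)|\le L|t|^\beta\quad\text{for all }t .
$$

After enlarging $L$, this follows from the bounded density and local Hölder conditions of DFN. Indeed, their Taylor polynomial is bounded on a fixed interval, so its coefficients are bounded. No lower bound on the density is assumed.

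**Assumption 4.** $R(\theta)-R(\theta^*)\ge\rho\|\theta-\theta^*\|^{1+\nu}$ for all $\theta\in\Theta$.

This is the growth condition in the minimax class of DFN. We impose it on all of $\Theta$, which excludes distant near-minimizers. It takes the place of their restricted strong convexity and smoothness conditions on the subsampled empirical risks. The two requirements are not formally nested, but ours concerns only the population risk and involves no convexity.

Let $\mathcal P$ be the class of distributions that satisfy Assumptions 1–4.

### 3.2 Convergence Rate of the Proposed Estimator

**Theorem 1.** *Let $\beta>0$. There are constants $\epsilon,A,C$ such that the following holds for all $K,N,n\ge1$, $1\le s\le d$, $\tau\ge1$ and $P\in\mathcal P$. Algorithm 2 uses at most $n$ records and at most $N$ labels in expectation. With probability at least $1-e^{-\tau m}$,*
$$
\|\hat\theta_K-\theta^*\|\le C\,\psi_K(N/\tau,n/\tau),\qquad \|\hat\theta_K-\theta^*\|_1\le C\sqrt s\,\psi_K(N/\tau,n/\tau).
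$$

The last term of (2) is at most the middle one when
$$
N\le m^{1/(2\beta+1)}n^{2\beta/(2\beta+1)}.\tag{4}
$$
DFN assume a condition of this form. Theorem 1 also covers smaller pools.

Under (4), the error for $\beta\le1$ is $O\{(m/N)^{1/(2\beta)}\}$ as soon as $K\ge\log_{2\beta+1}\log(eN/m)$. Compared with (1), the logarithmic factor and the factor $K$ disappear, and $\log d$ becomes $\log(ed/s)$.

### 3.3 Minimax Lower Bound

A *$K$-step procedure* sees the whole i.i.d. pool $\{(X_i,Z_i)\}_{i\le n}$ and an independent random seed. In step $k$ it selects a set $S_k$ of unlabeled records, using everything seen so far, and receives their labels. After step $K$ it reports $\hat\theta$. The only constraint is $\mathbb E\sum_k|S_k|\le N$ for every $P\in\mathcal P$. Fully sequential sampling is the case $K=n$. Unlike DFN, we do not restrict the sparse eigenvalues of the selected covariates.

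Define the minimax error
$$
\mathcal M_K=\inf\Big\{x:\ \text{some $K$-step procedure has }\sup_{P\in\mathcal P}\mathbb P(\|\hat\theta-\theta^*\|>x)\le\tfrac15\Big\}.
$$
Theorem 1 with $\tau=2$ gives $\mathcal M_K\lesssim\psi_K(N,n)$. By Markov's inequality, lower bounds on $\mathcal M_K$ also apply to the expected error.

In the rest of this section, $m\le N\le n$ and $\gamma\equiv2$. We also take $L\ge L_0$ and $\rho\le\rho_0$, where $L_0$ and $\rho_0$ depend only on $\beta$. Our least favorable distributions have $\mathbb P(Y=1)=1/2$, so the weights agree with DFN's choice $\gamma(y)=1/\mathbb P(Y=y)$. Their Bayes rules need not be linear.

**Theorem 2.** *There are constants $c,C_0>0$, depending only on $\beta$, with the following properties.*

*(i) For all $K,s,d$,*
$$
\mathcal M_K\ge c\big\{N^{-\kappa_K}\vee(m/N)^{1/(2\nu)}\vee(m/n)^\alpha\big\}.
$$

*(ii) We have $\mathcal M_K\ge c\,\psi_K(N,n)$ whenever*
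$$
s\ge2K+2\quad\text{and}\quad m\ge C_0K\log n.\tag{5}
$$

When $\log n=O(\log d)$, condition (5) holds once $s\wedge\sqrt d$ exceeds a constant multiple of $K$. Since $\kappa_K=\alpha(1-\alpha^K)/(1-\alpha)$, the two theorems give the following.

**Corollary 3.** *If (5) holds or $m$ is bounded, then $\mathcal M_K\asymp\psi_K(N,n)$. Under (4), the following also hold.*

*(i) Let $\beta>1$ and*
$$
K^*(\beta)=\Big\lceil\frac{\log\{2\beta/(\beta-1)\}}{\log(2+1/\beta)}\Big\rceil .
$$
*If $K\ge K^*(\beta)$, then $\mathcal M_K\asymp(m/N)^{1/2}$ for all $s,d$. If $K<K^*(\beta)$, then $\kappa_K<1/2$, and $\mathcal M_K\asymp(m/N)^{\kappa_K}$ under (5) or for bounded $m$.*

*(ii) Let $\beta\le1$. If $K\ge\log_{2\beta+1}\log(eN/m)$, then $\mathcal M_K\asymp(m/N)^{1/(2\beta)}$ for all $s,d$. Under (5) or for bounded $m$,*
$$
\mathcal M_K\asymp\Big(\frac mN\Big)^{1/(2\beta)}\exp\Big\{\frac{\log(N/m)}{2\beta(2\beta+1)^K}\Big\},
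$$
*so this number of steps is necessary up to an additive constant.*

Thus two steps reach the parametric rate exactly when $\beta\ge(1+\sqrt3)/2$. The threshold for three steps is about $1.087$, and the later thresholds decrease to $1$. At each threshold we need one step fewer than DFN.

The formula $\mathcal M_K\asymp\psi_K$ does not extend to all sparsity levels.

**Proposition 4.** *If $s=1$, then $\mathcal M_K\asymp N^{-\kappa_K}\vee(m/N)^{1/(2\nu)}\vee(m/n)^\alpha$ for every $K$.*

For example, take $d=N$, a large pool, and a fixed $K$ with $\kappa_K<1/(2\nu)$. This rate is then smaller than $\psi_K$ by a factor of order $(\log d)^{\kappa_K}$.

## 4 Practical Considerations

Algorithm 1 searches a net of size $e^{O(m)}$. The search can be avoided when the population gradient points away from $\theta^*$. Let $s'=C_1s$ for a large integer constant $C_1$.

**Assumption 5.** Assumption 2 holds for $\|v\|_0\le3s'$. For $0<\delta\le1$ and every $s'$-sparse $\theta$ such that $v=\theta-\theta^*$ has $\|v\|\le1$,
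$$
v^T\nabla R_\delta(\theta)\ge\rho\|v\|^{1+\nu}-L\delta^\beta\|v\| .
$$

The last term allows for smoothing bias. The least favorable distributions of Theorem 2 satisfy this assumption, so the lower bounds remain valid under it.

Modify Algorithm 1 as follows. Take $M=\lceil s\epsilon^{-3}r^{-1/\alpha}\rceil$ and $B=\lceil3\omega\log(ed/s)\rceil$. Let $\hat\Gamma$ be the coordinatewise median of means of $\nabla\ell_i(\theta_0)$. For a constant step size $\eta$, compute $\theta_0-\eta r^{1-\nu}\hat\Gamma$. Return this vector after setting to zero all but its $s'$ largest entries in absolute value.

**Theorem 5.** *There are constants $\eta,C_1,\epsilon,A$ and $q\in(0,1)$ such that, under Assumptions 1, 3 and 5, Algorithm 2 with the modified refinement satisfies the conclusions of Theorem 1 with probability at least $1-\{s/(ed)\}^\tau$. For $K\le n$ it takes $O(nd)$ arithmetic operations.*

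Neither version needs the probability of an active set. Both use $\beta,s,L$ and $\rho$. We do not address adaptation to these quantities, and the constants have not been tuned for numerical work.

## A Appendix

### A.1 Preliminary Results

Define
$$
g_z(t)=\sum_{y=\pm1}y\gamma(y)\,\mathbb P(Y=y\mid Z=z)\,f(\theta^{*T}z+t\mid y,z),\qquad g_{z,\delta}(t)=\int\mathcal K(x)g_z(t+x\delta)\,dx .
$$
We have $L_\delta(u)=\int\mathcal K(x)\mathbb 1\{u<x\delta\}\,dx$, and $\mathcal K$ is even. Hence, with $w=v^TZ$,
$$
R(\theta^*+v)-R(\theta^*)=\mathbb E\int_0^wg_Z,\qquad R_\delta(\theta^*+v)-R_\delta(\theta^*)=\mathbb E\int_0^wg_{Z,\delta},\tag{6}
$$
and $\nabla R_\delta(\theta^*+v)=\mathbb E[Zg_{Z,\delta}(w)]$.

**Lemma A.1.** *Under Assumptions 1–3, $\mathbb E[Zg_Z(0)]=0$ and*
$$
|g_z(t)-g_z(0)|\le C|t|^\nu,\qquad|g_{z,\delta}(t)-g_z(t)|\le C\min\{1,(|t|+\delta)^\beta\}.\tag{7}
$$
*If $\|v\|_0\le2s$, then $R(\theta^*+v)-R(\theta^*)\le C\|v\|^{1+\nu}$. If also $\|v\|\le2r\le2$ and $\delta=\epsilon r^{1/\bar\beta}$, then the two quantities in (6) differ by at most $C\epsilon^\nu r^{1+\nu}$.*

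*Proof.* We have $|g_z|\le C$ and $|g_z(t)-p_z(t)|\le C|t|^\beta$ for a polynomial $p_z$ of degree less than $\beta$. This polynomial is bounded on $[-1,1]$, so its coefficients are bounded. That gives the first part of (7). The second part holds because the kernel reproduces $p_z$.

By (6) and (7), the excess risk differs from $v^T\mathbb E[Zg_Z(0)]$ by at most $C\|v\|^{1+\nu}$. Letting $v\to0$ in both directions along each coordinate axis gives $\mathbb E[Zg_Z(0)]=0$. The upper bound on the excess risk follows.

Let $D=\int_0^w(g_{z,\delta}-g_z)$. If $|w|\le\delta$, then (7) gives $|D|\le C|w|\delta^\beta$. Otherwise we use the identity
$$
D=\int\mathcal K(x)\Big\{\int_w^{w+x\delta}\xi-\int_0^{x\delta}\xi\Big\}dx,
$$
which holds both for $\xi=g_z$ and for $\xi=g_z-p_z$. It gives $|D|\le C\delta\min(1,|w|^\beta)\le C\delta|w|^{\beta\wedge2}$. Thus $\mathbb E|D|\le C(r\delta^\beta+\delta r^{\beta\wedge2})$. Finally, $r\delta^\beta=\epsilon^\beta r^{1+\nu}$ and $1/\bar\beta+(\beta\wedge2)\ge1+\nu$. ∎

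We need two more bounds. Let $\hat\mu$ be the median of means of i.i.d. variables with mean $\mu$ and variance at most $\sigma^2$. If $\hat\mu$ deviates from $\mu$, then at least half of the block averages deviate as much. Chebyshev's inequality therefore gives
$$
\mathbb P\big(|\hat\mu-\mu|>x\sigma/\sqrt M\big)\le(2/x)^B,\qquad x\ge1.\tag{8}
$$
Next, suppose $\delta\le b$ and $|X_i-\theta^TZ_i|\le\delta$. Then $Q_i^{-1}\le3+2\{(\theta-\tilde\theta)^TZ_i\}^2/b^2$. The density bound and the Cauchy–Schwarz inequality give
$$
\mathbb E\{v^T\nabla\ell_i(\theta)\}^2\le\frac C\delta\,\|v^TZ\|_{L^4}^2\Big(1+\frac{\|(\theta-\tilde\theta)^TZ\|_{L^4}^2}{b^2}\Big).\tag{9}
$$

**Lemma A.2.** *Let $P\in\mathcal P$ and let $\epsilon$ be a small enough constant. Algorithm 1 uses at most $C\omega mr^{-1/\alpha}$ records and at most $C\omega mr^{-1/\alpha}b$ labels in expectation. Suppose that $\theta_0,\tilde\theta\in\Theta$ are fixed, $\|\theta_0-\theta^*\|\le r$ and $b\ge r^{1/\bar\beta}\vee\|\tilde\theta-\theta^*\|$. Then the output $\theta^+$ satisfies $\|\theta^+-\theta^*\|\le r/2$ with probability at least $1-e^{-\omega m}$.*

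*Proof.* The cost bounds follow from the choice of $B$ and $M$ and from $\mathbb EQ_i\le\pi Lb$. In the rest of the proof, $C$ does not depend on $\epsilon$.

Let $\theta\in\mathcal N$ and $v=\theta-\theta_0$. Then $\ell_i(\theta)-\ell_i(\theta_0)=\int_0^1v^T\nabla\ell_i(\theta_0+xv)\,dx$. The vectors $v$ and $\theta_0-\tilde\theta$ are $2s$-sparse, with norms at most $r\le b$ and $2b$. By Jensen's inequality and (9), the difference has variance at most $Cr^2/\delta$.

A volume comparison gives $|\mathcal N|\le\binom ds(3/\epsilon)^s\le e^{B-\omega m}$. Apply (8) with $x=2e$ and take a union bound. With probability at least $1-e^{-\omega m}$, every median of means is within $Cr/\sqrt{\delta M}\le C\epsilon r^{1+\nu}$ of $R_\delta(\theta)-R_\delta(\theta_0)$.

Some $\bar\theta\in\mathcal N$ has $\|\bar\theta-\theta^*\|\le\epsilon r$. On the event above, $R_\delta(\theta^+)\le R_\delta(\bar\theta)+C\epsilon r^{1+\nu}$. Assumption 4 and Lemma A.1 then give
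$$
\rho\|\theta^+-\theta^*\|^{1+\nu}\le R(\bar\theta)-R(\theta^*)+C\epsilon^\nu r^{1+\nu}\le C'\epsilon^\nu r^{1+\nu}.
$$
Take $\epsilon$ small. ∎

The next lemma builds the least favorable distributions. The parameter is a sum of increments at decreasing scales. Each increment after the first changes the law of $Y$ only in a thin slab.

**Lemma A.3.** *There is a constant $a\in(0,1)$, depending only on $\beta$, with the following property. Let $Z$ have i.i.d. standard normal or i.i.d. Rademacher coordinates, and let $X\sim N(0,1)$ be independent of $Z$. Let $h_0=1$ and $r_0=1/2$. For $1\le k\le K$, let*
$$
0<h_k\le h_{k-1}/4,\qquad r_k=a2^{-(K-k+1)}h_k^{\bar\beta}.
$$
*Given vectors $u_0,\dots,u_K$ of norm at most one, put $\theta_k=\sum_{j\le k}r_ju_j$, and suppose $\|\theta_K\|_0\le s$. Then there are functions $\mu_0,\dots,\mu_K$ of $(x,z)$, bounded by $1/2$ in absolute value, such that:*

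*(a) $\mu_k$ does not depend on $u_{k+1},\dots,u_K$;*

*(b) $|\mu_k-\mu_{k-1}|(x,z)\le h_k^\beta\,\mathbb 1\{|x-\theta_k^Tz|\le h_k\}$ for $k\ge1$;*

*(c) the law with $\mathbb E(Y\mid X,Z)=\mu_K(X,Z)$ belongs to $\mathcal P$, has $\theta^*=\theta_K$ and $\mathbb P(Y=1)=1/2$, and satisfies Assumption 5.*

*Proof.* Constants in this proof depend only on $\beta$, and not on $a$. Write $a_k=a2^{-(K-k+1)}$ and $t_k=\theta_k^Tz$, and let $f_0$ be the standard normal density. Note that $\|\theta_k\|\le1$ and $\|\theta_K-\theta_k\|\le2r_{k+1}$.

For $w=v^TZ$ we have $\mathbb Ew^2=\|v\|^2$ and $\mathbb Ew^4\le3\|v\|^4$. The Paley–Zygmund and Chebyshev inequalities give
$$
\mathbb P\big(\|v\|/2\le|w|\le5\|v\|,\ |t_k|\le4\big)\ge\tfrac3{16}-\tfrac1{25}-\tfrac1{16}>\tfrac1{12}.\tag{10}
$$

*Step 1: the profile.* Let $\phi(t)=\operatorname{sign}(t)|t|^\nu(1+t^2)^{-\nu/2}$. Fix a smooth even $\chi$ with $\mathbb 1_{[-1/2,1/2]}\le\chi\le\mathbb 1_{[-1,1]}$. Put $\chi_0\equiv1$, $\chi_k=\chi(\cdot/h_k)$ for $1\le k\le K$, and $\chi_{K+1}\equiv0$.

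If $\beta\ge1$, set $\phi_0=\phi$ and $\phi_k=0$ for $k\ge1$. In this case $\phi$ is smooth with bounded derivatives.

If $\beta<1$, set $\phi_k=\phi\cdot(\chi_k-\chi_{k+1})$. Then $|\phi_k|\le h_k^\beta$ and $|\phi_k'(t)|\le C|t|^{\beta-1}$, so $\phi_k$ is $\beta$-Hölder with constant $C$. For $k<K$ it vanishes on $|t|\le h_{k+1}/2$, so it is Lipschitz with constant $Ch_{k+1}^{\beta-1}$.

In both cases $\sum_k\phi_k=\phi$.

*Step 2: the first-order condition.* We construct odd functions $\lambda_k(z)$ with $|\lambda_k|\le C_2a_kh_k^\beta$ such that
$$
H_k(x,z)=\sum_{j=0}^k\phi_j(x-t_j)+\sum_{j=1}^k\lambda_j(z)\chi_j(x-t_j)
$$
satisfies
$$
\mathbb E[Zf_0(t_k)H_k(t_k,Z)]=0.\tag{11}
$$
We take $a\le1/C_2$, so that $|\lambda_j|\le2^{-(K-j+1)}h_j^\beta$.

For $k=0$, (11) holds because $\phi_0(0)=0$. Suppose the construction is complete up to $k-1$. Summing geometric series shows that $f_0H_{k-1}$ is Lipschitz in $x$ with constant $Ch_k^{\nu-1}$, where $C$ does not involve $C_2$. Let $G=\mathbb E[Zf_0(t_k)H_{k-1}(t_k,Z)]$. Subtracting (11) at level $k-1$ gives
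$$
\|G\|\le Ch_k^{\nu-1}r_k=Ca_kh_k^\beta .
$$
The convex set $\{\mathbb E[Zf_0(t_k)\lambda(Z)]:|\lambda|\le1\}$ has support function $\mathbb E[|v^TZ|f_0(t_k)]$, which is at least $c\|v\|$ by (10). The set therefore contains the open ball of radius $c$. Hence some $\lambda_k$ with $|\lambda_k|\le2\|G\|/c$ satisfies $\mathbb E[Zf_0(t_k)\lambda_k(Z)]=-G$. By the symmetry of $Z$, we may replace $\lambda_k$ by its odd part.

Since $H_k(t_k,z)=H_{k-1}(t_k,z)+\lambda_k(z)$, this proves (11) and determines $C_2$. The $H_k$ are uniformly bounded. Put $\mu_k=c_0H_k$ for a small constant $c_0$. Then (a) and (b) hold. Also $\mu_K(-x,-z)=-\mu_K(x,z)$, so $\mathbb P(Y=1)=1/2$.

*Step 3: smoothness.* The term $\lambda_j\chi_j(\cdot-t_j)$ has Hölder norm of order $\beta$ at most $Ca_j$, and these bounds are summable.

For $\beta<1$, consider an increment of $\sum_j\phi_j(\cdot-t_j)$ over a distance $t<1$. Use the supremum bound for the indices with $h_j\le t$, and the Lipschitz bound for the indices $j<K$ with $h_{j+1}>t$. Use the Hölder bound for the one remaining index. The total is at most $Ct^\beta$.

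Thus, for every $\beta$, the function $H_K(\cdot,z)$ has bounded Hölder norm of order $\beta$ on $\mathbb R$, uniformly in $z$. The same is true of
$$
f(x\mid y,z)=\frac{f_0(x)\{1+y\mu_K(x,z)\}}{1+y\int f_0\,\mu_K(\cdot,z)},
$$
which gives Assumption 3.

*Step 4: growth.* Write $H_K(x,z)=\phi(x-t_K)+\xi(x,z)$. Let $\mathcal E(z)$ be the supremum norm of $\xi(\cdot,z)$ plus its $\nu$-Hölder seminorm. We claim that $\|\mathcal E\|_{L^2}\to0$ as $a\to0$, uniformly in all other quantities.

The $\lambda_j$ terms contribute at most $Ca$. If $\beta\ge1$, the only other term is $\phi(\cdot-t_0)-\phi(\cdot-t_K)$. It contributes at most $C|t_K-t_0|$, whose $L^2$ norm is at most $Ca$.

If $\beta<1$, the other terms are $\phi_k(\cdot-t_k)-\phi_k(\cdot-t_K)$ for $k<K$. Such a term is bounded by $Ch_{k+1}^{\beta-1}|t_K-t_k|$. Its increments over a distance $t$ are at most $Ch_{k+1}^{\beta-1}\min(t,|t_K-t_k|)$. It therefore contributes at most
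$$
Ch_{k+1}^{\beta-1}\big(|t_K-t_k|+|t_K-t_k|^{1-\beta}\big),
$$
whose $L^2$ norm is at most $Ca_{k+1}^{1-\beta}$. Summing over $k$ proves the claim.

Now $R(\theta_K+v)-R(\theta_K)=2c_0(I_1+I_2)$, where
$$
I_1=\mathbb E\int_0^wf_0(t_K+t)\phi(t)\,dt,\qquad I_2=\mathbb E\int_0^w(f_0\xi)(t_K+t,Z)\,dt .
$$
The inner integral in $I_1$ is nonnegative, so (10) gives $I_1\ge c(\|v\|\wedge1)^{1+\nu}$. Since $f_0$ integrates to one, $|I_2|\le\mathbb E\mathcal E$. By (11), $\mathbb E[w(f_0\xi)(t_K,Z)]=0$, and subtracting this gives
$$
|I_2|\le C\,\mathbb E[\mathcal E|w|^{1+\nu}]\le C\|\mathcal E\|_{L^2}\|v\|^{1+\nu}.
$$
For small $a$ we obtain $|I_2|\le I_1/2$ for all $v\in\mathbb R^d$. This proves Assumptions 1 and 4.

In the same way, for $\|v\|\le1$,
$$
\mathbb E[w(f_0H_K)(t_K+w,Z)]\ge(c-C\|\mathcal E\|_{L^2})\|v\|^{1+\nu}.
$$
Step 3 gives $|g_{z,\delta}-g_z|\le C\delta^\beta$ everywhere, and Assumption 5 follows. ∎

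The last lemma says that no subset of a Gaussian pool is concentrated near many candidate hyperplanes at once. It holds for all subsets simultaneously, so it applies however the sampler chooses them.

**Lemma A.4.** *Let $U$ be a set of unit vectors with pairwise distances at least $1/2$ and $e^{6\bar m}\le|U|\le e^{48\bar m}$. Let $Z_1,\dots,Z_n$ be i.i.d. standard Gaussian vectors, and let $x_1,\dots,x_n$ be fixed. Let $0<p\le1$ and $\bar m\ge4\log(2n/p)$. Say that $u$ hits $i$ if $|x_i-u^TZ_i|\le p$.*

*With probability at least $1-e^{-\bar m}$, the following holds for every $S\subset\{1,\dots,n\}$. At most a fraction $e^{-3\bar m}$ of the vectors in $U$ hit more than*
$$
420\,p|S|+3200\,\bar m\log(e/p)\tag{12}
$$
*elements of $S$.*

*Proof.* Put $l=\lceil2\log(2n)\rceil$. Call a sequence in $U$ *free* if each term is at distance at least $1/8$ from the span of its predecessors. We use two facts.

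First, a free sequence of length $l$ has all its terms hitting a given $i$ with probability at most $(7p)^l$. This is because each projection of $Z_i$ has conditional standard deviation at least $1/8$ given the earlier ones.

Second, at most $9^l$ elements of $U$ are at distance less than $1/8$ from a given subspace of dimension less than $l$. This is because their projections are $1/4$-separated points in its unit ball.

Let $F\in[210p,1]$ be a power of $1/2$, and put $J=4l/F$. Call $i$ *rich* for a tuple in $U^J$ if the tuple has a free subsequence of length $l$ whose terms all hit $i$. For a fixed tuple these events are independent over $i$, and each has probability at most
$$
\binom Jl(7p)^l\le(28ep/F)^l\le e^{-l}.
$$
Since $ne^{-l}\le e^{-l/2}$, the probability of more than $400\bar m/F$ rich indices is at most $e^{-200\bar ml/F}$. There are at most $e^{192\bar ml/F}$ tuples. Take a union bound over tuples and over $F$. With probability at least $1-e^{-\bar m}$, no tuple at any level $F$ has more than $400\bar m/F$ rich indices. Fix a pool with this property.

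Let $U'\subset U$ with $|U'|>e^{-3\bar m}|U|$, and let $F_i$ be the fraction of $U'$ that hits $i$. Our hypotheses give $p|U'|\ge pe^{3\bar m}\ge2\cdot9^l$.

Draw i.i.d. uniform elements of $U'$. Given $i$ with $F_i\ge F$, keep a draw if it hits $i$ and the kept sequence remains free. Until $l$ draws have been kept, each draw is kept with conditional probability at least $F-9^l/|U'|\ge F/2$. The expected number of draws needed is thus at most $J/2$. So $i$ is rich for the first $J$ draws with probability at least $1/2$. It follows that
$$
\#\{i:F_i\ge F\}\le800\bar m/F .
$$
Every $F_i\ge420p$ lies in $[F,2F)$ for one of at most $2\log(e/p)$ admissible levels $F$. Hence $\sum_{i\in S}F_i$ is at most (12). This sum is the average over $U'$ of the number of hits in $S$. Therefore $U'$ cannot consist only of vectors whose number of hits exceeds (12). ∎

### A.2 Proof of the Main Results

**Proof of Theorem 1.** The case $\psi\ge1$ is trivial, so assume $\psi<1$.

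*Accuracy.* Each refinement uses new records, so Lemma A.2 applies conditionally on the earlier refinements. By induction, $\|\theta^{(j)}-\theta^*\|\le q^j$ for all $j\le J_K$, except with probability $\sum_je^{-\omega_jm}$. Different refinements have different pairs $(J_k-j,i_k)$, and $\tau m\ge1$. Therefore
$$
\sum_je^{-\omega_jm}\le\frac{e^{-2\tau m}}{(1-e^{-\tau m})^2}\le e^{-\tau m}.
$$
On the good event, $\|\hat\theta_K-\theta^*\|\le\bar r_K\le A^{1/(1-\alpha)}\psi$. The $\ell_1$ bound follows from sparsity.

*Records.* We may assume $J_K\ge1$, so that $q^{J_K-1}>A\psi$. Since $i_k\le\min(K-k,\,J_K-J_k)$, we have
$$
\omega_j\le\tau(1+J_K-j)\quad\text{and}\quad\omega_j\le\tau(1+J_k-j)(1+K-k).
$$
By the first bound, the number of records used is at most
$$
C\tau m\sum_{j<J_K}(1+J_K-j)q^{-j/\alpha}\le C\tau m(A\psi)^{-1/\alpha}\le CA^{-1/\alpha}n .
$$

*Labels.* In a nonempty step $k$ we have $q^{J_k-1}>\bar r_k$ and $b_j\le\bar r_{k-1}+q^{j/\bar\beta}$. Using both bounds on $\omega_j$, the expected number of labels is at most
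$$
C\tau m\Big\{(A\psi)^{-2\nu}+\sum_{k\text{ nonempty}}(1+K-k)\,\bar r_{k-1}\bar r_k^{-1/\alpha}\Big\}.
$$
If a step $k\ge2$ is nonempty, then $\bar r_{k-1}>\bar r_k\ge A\psi$. Hence $\bar r_{k-1}\le A^{K-k+1+1/(1-\alpha)}\Delta^{\kappa_{k-1}}$, and this also holds for $k=1$. It follows that
$$
\bar r_{k-1}\bar r_k^{-1/\alpha}\le\Delta^{-1}A^{-(K-k+1)(1/\alpha-1)} .
$$
The expected number of labels is therefore at most
$$
CN\Big\{A^{-2\nu}+\sum_{i\ge1}iA^{-i(1/\alpha-1)}\Big\}.
$$
A large $A$, not depending on $K$, meets both budgets. ∎

**Proof of Theorem 2.** We begin with a packing. Let $d_0=\lfloor d/s\rfloor$, so that $\log(2d_0)\asymp\log(ed/s)$. For an integer $\bar s\ge1$, take $\bar s$ groups of $d_0$ coordinates. Consider the $(2d_0)^{\bar s}$ unit vectors with exactly one nonzero entry, equal to $\pm\bar s^{-1/2}$, in each group. Chernoff's bound gives
$$
\mathbb P\{\mathrm{Bin}(\bar s,1/(2d_0))>3\bar s/4\}\le(2d_0)^{-\bar s/8}.
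$$
Greedy selection therefore yields a set $U(\bar s)$ of at least $(2d_0)^{\bar s/8}$ such vectors, any two of which differ in at least $\bar s/4$ groups. Their pairwise distances exceed $1/2$.

We also note that two laws on $\{-1,1\}$ with means $\mu,\mu'\in[-1/2,1/2]$ satisfy
$$
\mathrm{KL}\le\chi^2=\frac{(\mu-\mu')^2}{1-\mu'^2}\le2(\mu-\mu')^2.\tag{13}
$$

*Step 1: the terms that do not involve $K$.* Apply Lemma A.3 with its parameter $K$ equal to one. Take Gaussian $Z$, $u_0=0$, $u_1\in U=U(s)$ and
$$
h_1=c\max\{(m/N)^{1/(2\beta)},(m/n)^{1/(2\beta+1)}\}.
$$
Consider a procedure with any number of steps. By the chain rule, (13) and Lemma A.3(b), the divergence of the law of its data under $\mu_1$ from the law under $\mu_0$ is at most
$$
2h_1^{2\beta}\min(N,nh_1)\le0.1\log|U|
$$
for small $c$. By Fano's inequality, the average probability of identifying $u_1$ is at most
$$
\frac{0.1\log|U|+\log(2-1/|U|)}{\log|U|}<\frac34 .
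$$
The parameters are $r_1/2$-separated, so
$$
\mathcal M_K\gtrsim r_1\asymp(m/N)^{1/(2\nu)}\vee(m/n)^\alpha .
$$

It remains to prove $\mathcal M_K\gtrsim\Delta^{\kappa_K}$, where now $\Delta=1/N$ for part (i) and $\Delta=m/N$ for part (ii).

*Step 2: the scales.* Let $\zeta\le1/4$ be a small constant, chosen in Step 3. Suppose first that $\Delta^{\alpha^K}>(\zeta/4)^{\bar\beta}$. Then $\Delta^{\kappa_K}\lesssim\Delta^{\alpha/(1-\alpha)}\le\Delta^{1/(2\nu)}$, and Step 1 suffices. We may thus assume $\Delta^{\alpha^K}\le(\zeta/4)^{\bar\beta}$. In particular, $N\ge4$ and $K\lesssim\log N$.

For $1\le k\le K$, put
$$
h_k=\zeta^{K-k+1+1/\nu}\Delta^{\kappa_k/\bar\beta},\qquad p_k=h_k/r_{k-1},
$$
with $r_k$ as in Lemma A.3. Then $h_1\le\zeta$, $h_{k+1}\le h_k/4$, $p_k\ge h_k$ and $r_K\asymp\Delta^{\kappa_K}$. For every $k\ge1$,
$$
r_{k-1}\ge a2^{-(K-k+2)}\zeta^{\bar\beta(K-k+2+1/\nu)}\Delta^{\kappa_{k-1}}.
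$$
Using $2\beta+1-\bar\beta\ge\beta$ and $\beta/\nu=\bar\beta$, we obtain
$$
h_k^{2\beta}p_k\le(2/a)\,\Delta\,(2\zeta^\beta)^{K-k+1}.\tag{14}
$$

*Step 3: the priors.* For a set $S$ of records and $1\le k\le j\le K$, let
$$
W_{k,j}(S)=\#\{i\in S:|X_i-\theta_j^TZ_i|\le h_k\}.
$$
Put $c_*=e^{-15}/3$. We choose independent, finitely supported priors for $u_0,\dots,u_K$, numbers $m_k\ge5(K-k+1)$, and numbers $\bar W_k$ with the following three properties.

- **(P1)** Fix $1\le k\le j\le K$ and all increments other than $u_{k-1}$. With probability at least $1-e^{-m_{k-1}}$ over the pool, every $S$ with $|S|\le10N$ has $W_{k,j}(S)>\bar W_k$ with prior probability at most $e^{-3m_{k-1}}$.
- **(P2)** Every ball of radius $c_*$ has probability at most $e^{-3m_K}$ under the prior of $u_K$.
- **(P3)** $\big(\sum_{j\ge k}h_j^\beta\big)^2\,\bar W_k\le m_k/2$ for $k\ge1$.

For part (i), take Rademacher $Z$ and $m_k=5(K-k+1)$. Let each $u_k$ be supported on the first coordinate and uniform on $\{1/M,2/M,\dots,1\}$, where the integer $M$ exceeds $1/c_*$ and every $1/p_k$. Then (P2) holds.

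A record is counted in $W_{k,j}$ only if $u_{k-1}$ lies in a certain interval of length $2p_k$. This has probability at most $3p_k$. Markov's inequality gives (P1), for every pool, with $\bar W_k=30Np_ke^{3m_{k-1}}$. By (14), the left side of (P3) is at most $C(2e^{15}\zeta^\beta)^{K-k+1}$. So (P3) holds for small $\zeta$.

For part (ii), take Gaussian $Z$. For $0\le k\le K$, put
$$
s_k=\Big\lfloor\max\Big\{\frac{s}{2^{K-k+2}},\frac s{2K+2}\Big\}\Big\rfloor\ge1,\qquad m_k=\frac{s_k\log(2d_0)}{48}.
$$
Since $\sum_ks_k\le s$, we can place the packings $U(s_k)$ on disjoint blocks of coordinates. Let $u_k$ be uniform on $U(s_k)$. Then (P2) holds. The $m_k$ are nondecreasing, and $m_k\ge cm\max\{2^{-(K-k)},1/K\}$. Put
$$
\bar W_k=4200Np_k+3200\,m_{k-1}\log(e/h_k).
$$
By (14), the left side of (P3) is at most
$$
Cm_k\big\{(4\zeta^\beta)^{K-k+1}+h_k^{2\beta}\log(e/h_k)\big\}.
$$
So (P3) holds for small $\zeta$.

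With $\zeta$ fixed, $\log(2n/h_K)\lesssim\log n$. For large $C_0$, condition (5) therefore gives $m_k\ge4\log(2n/h_K)$ and $m_k\ge5(K+1)$ for all $k$. Property (P1) is trivial if $p_k>1$. Otherwise apply Lemma A.4 to the coordinates in block $k-1$, with $p=p_k$, $\bar m=m_{k-1}$ and
$$
x_i=\{X_i-(\theta_j-r_{k-1}u_{k-1})^TZ_i\}/r_{k-1}.
$$
These offsets do not involve $u_{k-1}$ and are independent of that block. This proves (P1).

*Step 4: change of measure.* Fix a $K$-step procedure, and stop it as soon as it is about to exceed $10N$ labels. By Markov's inequality, this changes its output with probability at most $1/10$ under each $P\in\mathcal P$. We analyze the stopped procedure.

Let $\mathbb P_k$ be the joint law of the increments and the data when the labels have conditional mean $\mu_k$, with $\mu_{-1}=0$. Write $\mathbb P=\mathbb P_K$. By Lemma A.3(a), under $\mathbb P_{k-1}$ the increment $u_k$ is independent of the data and of the other increments.

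Let $T_k=S_1\cup\cdots\cup S_k$, with $T_0=\emptyset$. Let $\mathcal G_k$ be generated by the increments, the pool, the seed and the labels in $T_k$. Define
$$
\Lambda_k=\prod_{i\in T_k}\frac{1+Y_i\mu_K(X_i,Z_i)}{1+Y_i\mu_{k-1}(X_i,Z_i)},\qquad V_k=\sum_{i\in T_k}(\mu_K-\mu_{k-1})^2(X_i,Z_i).
$$
Then $\Lambda_k=d\mathbb P/d\mathbb P_{k-1}$ on $\mathcal G_k$. Under $\mathbb P$, each factor has conditional mean $1+\chi^2$ given the earlier steps. By (13) and successive conditioning, $\mathbb E[\Lambda_ke^{-2V_k}]\le1$.

Put $\mathcal A_k=\{V_k\le m_k/2\}$. Splitting according to whether $\Lambda_k>e^{2m_k}$, we obtain
$$
\mathbb P(E\cap\mathcal A_k)\le e^{-m_k}+e^{2m_k}\,\mathbb P_{k-1}(E)\qquad\text{for all }E\in\mathcal G_k.\tag{15}
$$

*Step 5: induction over the steps.* The event $\mathcal A_0$ is certain. Let $1\le k\le j\le K$. The set $T_k$ is chosen before the labels of step $k$ arrive, so $W_{k,j}(T_k)$ is $\mathcal G_{k-1}$-measurable.

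Let $E$ be the event that the pool is good in the sense of (P1) and that $W_{k,j}(T_k)>\bar W_k$. Under $\mathbb P_{k-2}$, the increment $u_{k-1}$ is independent of the pool, of $T_k$ and of the other increments. Hence $\mathbb P_{k-2}(E)\le e^{-3m_{k-1}}$. Apply (15) at level $k-1$ and add the probability of a bad pool. This gives
$$
\mathbb P\big(\{W_{k,j}(T_k)>\bar W_k\}\cap\mathcal A_{k-1}\big)\le3e^{-m_{k-1}}.
$$
Lemma A.3(b) and Minkowski's inequality give
$$
V_k\le\Big(\sum_{j\ge k}h_j^\beta\Big)^2\max_{j\ge k}W_{k,j}(T_k).
$$
By (P3), it follows that $\mathbb P(\mathcal A_{k-1}\setminus\mathcal A_k)\le3(K-k+1)e^{-m_{k-1}}$.

Finally, let $E=\{\|\hat\theta-\theta_K\|\le c_*r_K\}$. By (P2), $\mathbb P_{K-1}(E)\le e^{-3m_K}$. One more use of (15) gives
$$
\mathbb P(E)\le2e^{-m_K}+\mathbb P(\mathcal A_K^c)\le2e^{-5}+3\sum_{i\ge1}ie^{-5(i+1)}<0.02 .
$$
So for some $P\in\mathcal P$, the original procedure has error greater than $c_*r_K$ with probability at least $0.88$. Hence $\mathcal M_K\gtrsim\Delta^{\kappa_K}$. ∎

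### A.3 Supplementary Theoretical Results

**Proof of Proposition 4.** The lower bound is Theorem 2(i). For the upper bound, take $\tau=3$ and divide the records and the budget equally between two tasks.

The first task finds the support, using only labels from step one. Put $\psi_\infty=(m/N)^{1/(2\nu)}\vee(m/n)^\alpha$. Let $J$ be the least nonnegative integer with $2^{-J}\le A'\psi_\infty$, where $A'$ is a large constant. For every $j<J$, request the labels of a refinement with radius $2^{-j}$, center $0$, width $2\cdot2^{-j/\bar\beta}$ and confidence index $\tau(1+J-j)$. As in the proof of Theorem 1, this uses at most $n/2$ records and at most $N/2$ labels in expectation.

Start from $\theta^{(0)}=0$, and keep refining as long as $j<J$ and $\|\theta^{(j)}\|\le2^{-j}$. If also $\|\theta^{(j)}-\theta^*\|\le2^{-j}$, then $\|\theta^*\|\le2\cdot2^{-j}$, so Lemma A.2 applies. Thus, with probability at least $1-e^{-3}$, every computed iterate satisfies $\|\theta^{(j)}-\theta^*\|\le2^{-j}$.

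On this event there are two cases. If $\|\theta^{(j)}\|\le2^{-j}$ for all $j\le J$, then $\|\theta^*\|\le2A'\psi_\infty$, and we return $0$. Otherwise some iterate has $\|\theta^{(j)}\|>\|\theta^{(j)}-\theta^*\|$, and its nonzero coordinate must be that of $\theta^*$.

In the second case, the second task runs Algorithm 2 with all nets restricted to this coordinate. Then $m$ can be replaced by $1$. The first step of Algorithm 2 is centered at $0$, so its labels can be requested before the coordinate is known. With probability at least $1-e^{-3}$, the error is $O(N^{-\kappa_K}\vee N^{-1/(2\nu)}\vee n^{-\alpha})$. The total failure probability is at most $2e^{-3}<1/5$. ∎

**Proof of Theorem 5.** We prove the analogue of Lemma A.2 for $s'$-sparse inputs and centers, with ratio $q$ and failure probability $\{s/(ed)\}^\omega$. The proof of Theorem 1 then applies, with $\log(ed/s)$ in place of $m$ in the failure probabilities. The cost bounds are unchanged because $BM\lesssim\omega mr^{-1/\alpha}$. Medians and largest entries can be selected in linear time, which gives the operation count.

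*Population step.* Let $v=\theta_0-\theta^*$ with $\|v\|\le r$, and put $\Gamma=\nabla R_\delta(\theta_0)$. By Lemma A.1,
$$
\Gamma=\mathbb E[Z\{g_{Z,\delta}(w)-g_Z(0)\}],\qquad |g_{Z,\delta}(w)-g_Z(0)|\le C(\delta^\beta+|w|^\nu).
$$
Hence $\|\Gamma_T\|\le C_3r^\nu$ whenever $|T|\le3s'$, where $C_3$ depends on neither $C_1$ nor $\epsilon$.

Put $\eta=\min\{\rho/(2C_3^2),1/(2\rho)\}$, and require $L\epsilon^\beta\le\rho/4$. If $T$ contains the support of $v$, then Assumption 5 gives
$$
\|v-\eta r^{1-\nu}\Gamma_T\|^2\le(1-2\eta\rho)\|v\|^2+2\eta L\epsilon^\beta r^2+\eta^2C_3^2r^2\le(1-\eta\rho)r^2.\tag{16}
$$
Choose $C_1$ so that $(C_1-1)^{-1/2}\le\eta\rho/8$.

*Noise.* Let $\xi=\hat\Gamma-\Gamma$. By (8) and (9), each coordinate satisfies $\mathbb P(|\xi_j|>x\bar\sigma)\le(2/x)^B$, where $\bar\sigma=C\epsilon r^\nu/\sqrt s$. Since $B\ge3$, integrating this tail gives
$$
\mathbb E(\xi_j^2-4e^2\bar\sigma^2)_+\le8e^2\bar\sigma^2e^{-B}.
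$$
By Markov's inequality, $\sum_j(\xi_j^2-4e^2\bar\sigma^2)_+\le8e^2s\bar\sigma^2$ except with probability $(d/s)e^{-B}\le\{s/(ed)\}^\omega$. On this event, $\|\xi_T\|^2\le20e^2s'\bar\sigma^2$ for all $|T|\le3s'$. For small $\epsilon$ this gives $\|\xi_T\|\le\rho r^\nu/4$.

*Thresholding.* Let $\vartheta=\theta_0-\eta r^{1-\nu}\hat\Gamma$. Let $S$ be the retained index set and $S^*$ the support of $\theta^*$. Put $T=S\cup S^*\cup\operatorname{supp}(\theta_0)$. By (16) and the noise bound,
$$
\|(\vartheta-\theta^*)_T\|\le(1-\eta\rho/4)r .
$$
If $S^*\setminus S$ is nonempty, then $S\setminus S^*$ has at least $s'-s$ elements. Each of them carries an entry of $\vartheta$ at least as large in absolute value as any discarded entry. Therefore $\|\vartheta_{S^*\setminus S}\|\le(C_1-1)^{-1/2}\|(\vartheta-\theta^*)_T\|$. We conclude that
$$
\|\vartheta_S-\theta^*\|\le\|(\vartheta-\theta^*)_{S\cup S^*}\|+\|\vartheta_{S^*\setminus S}\|\le(1+\eta\rho/8)(1-\eta\rho/4)r\le qr,
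$$
with $q=1-\eta\rho/8$. ∎
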